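\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Ext}{\mathrm{ext}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\UV}{\mathrm{UV}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\zz}{{\overline{z}}}
\newcommand{\rr}{{\overline{\rho}}}
\newcommand{\mm}{{\overline{m}}}
\newcommand{\GG}{{\overline{G}}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\lev}{lev}
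\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\title{Convergent expansions of graphical functions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every graphical function is a finite sum of explicit powers of $z\zz$ times functions which are holomorphic for independent $z$ and $\zz$ in the cut plane $\CC\setminus[1,\infty)$. This is an identity of meromorphic functions of the dimension and the edge weights, and the domain is optimal.
It follows that graphical functions, and all their Laurent coefficients in dimensional regularization, have convergent single-valued expansions at $0$, $1$ and $\infty$. In particular we prove a conjecture of Borinsky and Schnetz.
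\end{abstract}
\maketitle

\section{Introduction}
Graphical functions are massless three-point integrals in position space, written in terms of one complex variable $z$. They go back to Schnetz \cite{gf} and are the main tool in the seven loop renormalization of $\phi^4$ theory \cite{numfunct,7loops}. Such calculations depend on a short list of properties that all graphical functions are supposed to share.

Golz, Panzer and Schnetz proved that a convergent graphical function is real analytic on $\CC\setminus\set{0,1}$. More precisely, it is holomorphic in $z$ and $\zz$ as long as $z\zz$ and $(1-z)(1-\zz)$ have positive real parts \cite[Theorems~1.3 and 3.1]{GPS}. At the singular points $0$, $1$ and $\infty$ one expects convergent expansions in powers and logarithms, as announced in \cite[Theorem~4.4]{numfunct}. Borinsky and Schnetz established them in four dimensions for unit edge weights \cite[Theorem~5]{BS} and conjectured them in all even dimensions $\geq4$ for integer propagator powers \cite[Conjecture~6]{BS}. They reduced the conjecture to an interchange of Gegenbauer sums with integrals, and they suggested dimension shifts and the parametric representation as other routes. In dimensional regularization the expansions are in constant use \cite[equations~(10), (11)]{7loops}, but the theory has rested on conjectures (see the discussion in \cite[Sections~1.1 and 2.2]{BS}).

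In this article we obtain the expansions for all dimensions and all weights, including divergent graphs. We determine their exponents and coefficients, and we continue the power series from the unit disc to the whole cut plane. The results follow from a convergent short distance expansion for graphs with any number of external vertices.

\subsection{Feynman integrals and power counting}
Let $G$ be a graph with $V$ internal vertices $\sV^\Int$ and at least two external vertices $\sV^\Ext$. In $d=2\lambda+2$ dimensions an edge $e=uv$ of weight $\nu_e$ stands for $Q_e^{-\lambda\nu_e}$, where $Q_e=\norm{x_u-x_v}^2$. We work with
\begin{equation*}
	\delta=d/2\qquad\text{and}\qquad a_e=\lambda\nu_e
\end{equation*}
and from now on call $a_e$ the weight of $e$. Parallel edges are merged by adding their weights, and missing edges get the weight zero. So $G$ is always a complete graph, with $E$ edges $\sE$ and with parameters
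\begin{equation*}
	p=(\delta,(a_e)_{e\in\sE})\in\CC^{1+E}.
\end{equation*}
For an integer $d\geq3$ and pairwise distinct external vectors $x=(x_i)_{i\in\sV^\Ext}$ the Feynman integral is
\begin{equation}\label{xspace}
	f_G(x)=\int\prod_{e\in\sE}Q_e^{-a_e}\prod_{v\in\sV^\Int}\frac{\dd^dx_v}{\pi^{d/2}}.
\end{equation}
We write $a(\gamma)=\sum_{e\in\gamma}a_e$ for $\gamma\subseteq\sE$. The integral is homogeneous in $x$ of degree $-2M_G$, where
\begin{equation*}
	M_G=a(\sE)-\delta V.
\end{equation*}
For a set $W$ of vertices let $G[W]$ be the induced subgraph, $\sE[W]$ its set of edges, and $\sE(W)$ the set of edges with at least one end in $W$. The \emph{power counting forms} $\omega$ are the following linear functions of $p$:
\begin{align*}
	\omega^\UV_W&=\delta(\abs{W}-1)-a(\sE[W])&&\text{for $\abs{W}\geq2$ and $\abs{W\cap\sV^\Ext}\leq1$,}\\
	\omega^\IR_W&=a(\sE(W))-\delta\abs{W}&&\text{for $\emptyset\neq W\subseteq\sV^\Int$.}
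\end{align*}
The integral \eqref{xspace} converges absolutely if and only if $\RE\omega>0$ for all of them \cite[Section~1.1]{GPS}.

\subsection{Graph polynomials and complex dimensions}
Let $\sF$ be the set of spanning forests $F\subseteq\sE$ with $V$ or $V+1$ edges in which every tree contains an external vertex. If $\abs{F}=V$, then $F$ separates the external vertices and we put $c_F=1$. If $\abs{F}=V+1$, then $F$ connects exactly one pair $i,j$ of external vertices and we put $c_F=s_{ij}=\norm{x_i-x_j}^2$. With $\alpha^F=\prod_{e\in F}\alpha_e$, the dual polynomials of \cite{GPS} (we drop their tildes) are
\begin{equation*}
	\Psi=\sum_{F\in\sF,\ \abs{F}=V}\alpha^F,\qquad
	\Phi=\sum_{F\in\sF,\ \abs{F}=V+1}c_F\,\alpha^F.
\end{equation*}
We take from \cite[Section~2]{GPS} that for $\alpha_e>0$
\begin{equation}\label{square}
	\sum_e\alpha_eQ_e=\frac{\Phi}{\Psi}+\sum_{u,v\in\sV^\Int}\mathsf L_{uv}\,(x_u-x_u^*)\cdot(x_v-x_v^*),\qquad\det\mathsf L=\Psi,
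\end{equation}
where the matrix $\mathsf L$ is positive definite and the $x_v^*$ lie in the span of the external vectors. For positive weights this turns \eqref{xspace} into
\begin{equation}\label{param}
	f_G(x)=\frac{1}{\prod_e\Gamma(a_e)}\int_{\RR_+^E}\Psi^{-\delta}\ee^{-\Phi/\Psi}\prod_e\alpha_e^{a_e-1}\dd\alpha_e .
\end{equation}
As usual, $f_G$ is defined for other values of $p$ by analytic continuation of \eqref{param}.

\begin{defn}
A line $p=p_0+\varepsilon p_1$ is \emph{admissible} if no power counting form has a constant value in $\ZZ_{\leq0}$ on it. A function of $(p,\xi)$ is \emph{meromorphic in $p$ and holomorphic in $\xi\in D$} if every $p_0$ has a neighborhood $\mathcal U$ such that the function becomes holomorphic on $\mathcal U\times D$ after multiplication by finitely many non-zero affine-linear functions of $p$. \emph{Generic} means outside a locally finite union of affine hyperplanes.
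\end{defn}

\begin{prop}\label{meromorphic}
The integral \eqref{param} converges absolutely on the non-empty convex open set
\begin{equation*}
	\sC=\set{p\colon\RE a_e>0\text{ for all $e$, and }\RE\omega>0\text{ for all }\omega},
\end{equation*}
and $f_G/\prod_\omega\Gamma(\omega)$ extends to an entire function of $p$. On every admissible line the pole at $\varepsilon=0$ has order at most $V$,
\begin{equation}\label{laurent}
	f_G=\sum_{k\geq-V}\varepsilon^kf_{G,k}.
\end{equation}
\end{prop}
Results of this kind are classical \cite{Speer}. We include a proof because we need the identities that occur in it. The continuation equals \eqref{xspace} whenever the latter converges, also if some weights are zero or negative. Indeed, for fixed $d$ both are holomorphic on the convex set of weights with all $\RE\omega>0$, and they agree on its intersection with $\sC$.

\subsection{Graphical functions}
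Let the external vertices be $0$, $1$, $z$, placed at the corresponding points of $\CC=\RR^2$. Then $f_G(z)$ is the \emph{graphical function} of $G$. Let $G'$ and $G''$ arise from $G$ by exchanging the labels $0\leftrightarrow1$ and $1\leftrightarrow z$, respectively. Since
\begin{equation}\label{relabel}
	f_G(z)=f_{G'}(1-z)=(z\zz)^{-M_G}f_{G''}(1/z),
\end{equation}
it suffices to study the singular point $0$. For $S\subseteq\sV^\Int$ we put
\begin{equation*}
	G_S=G[S\cup\set{0,z}]\qquad\text{and}\qquad M_S=M_{G_S}.
\end{equation*}
Contracting $G_S$ to a single external vertex gives the graph $G/G_S$. Both graphs have two external vertices, and we write $P(G_S)$ and $P(G/G_S)$ for their Feynman integrals at unit distance. Finally, let
\begin{equation*}
	\Omega=\CC\setminus[1,\infty).
\end{equation*}
In a function on $\Omega\times\Omega$ we treat $z$ and $\zz$ as independent variables.

\begin{thm}\label{mainthm}
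Let $G$ be any graph with external vertices $0$, $1$, $z$. There are unique functions $g_S(z,\zz)$, meromorphic in $p$ and holomorphic on $\Omega\times\Omega$, such that
\begin{equation}\label{main}
	f_G(z)=\sum_{S\subseteq\sV^\Int}(z\zz)^{-M_S}g_S(z,\zz)\qquad\text{for all }z\in\Omega\setminus\set{0}.
\end{equation}
They are symmetric in $z$ and $\zz$, and
\begin{equation}\label{leading}
	g_S(0,0)=P(G_S)P(G/G_S).
\end{equation}
Every Taylor coefficient of $g_S$ at the origin is a finite sum of such products, taken at integer shifts of $p$ and multiplied by polynomials in $p$.
\end{thm}
The leading terms \eqref{leading} were conjectured by Schnetz \cite[Conjecture~4.12]{numfunct}, \cite[equation~(14)]{7loops}.\footnote{The relative error of each term is given as $O(\abs{z}^2)$ in \cite{7loops}. In general there is also a multiple of $z+\zz$, as a single edge from $1$ to $z$ shows.}
At special values of $p$ the poles of the $g_S$ produce logarithms, and we arrive at the following general properties.

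\begin{thm}\label{generalthm}
On every admissible line $p_0+\varepsilon p_1$ the coefficients $f_{G,k}$ in \eqref{laurent} satisfy:
\begin{enumerate}
	\item[(G1)] $f_{G,k}(z)=f_{G,k}(\zz)$.
	\item[(G2)] $f_{G,k}$ is single-valued and real analytic on $\CC\setminus\set{0,1}$. Its Taylor series at $z_0$ converges for independent $z,\zz$ in the bidisc of radius $\min\set{\abs{z_0},\abs{z_0-1}}$.
	\item[(G3)] There are holomorphic functions $g_{S,k,l}$ on $\Omega\times\Omega$ such that, for $z\in\Omega\setminus\set{0}$,
	\begin{equation}\label{logs}
		f_{G,k}(z)=\sum_{S\subseteq\sV^\Int}\sum_{l=0}^{V+k}(z\zz)^{-M_S(p_0)}(\log z\zz)^l\,g_{S,k,l}(z,\zz).
	\end{equation}
	The expansions at $1$ and $\infty$ follow from \eqref{relabel}.
\end{enumerate}
\end{thm}
A convergent graphical function is the case $p_1=0$, $k=0$. In even dimensions we obtain \cite[Conjecture~6]{BS}:

\begin{cor}\label{conjecture}
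Let $d\geq4$ be even, let all $a_e=\lambda\nu_e$ be integers, and assume that \eqref{xspace} converges. Then there are real coefficients such that, for $s=0,1$,
\begin{align*}
	f_G(z)&=\sum_{l=0}^V\sum_{m,\mm\geq\mu_s}c^s_{l,m,\mm}(\log\abs{z-s}^2)^l(z-s)^m(\zz-s)^\mm&&\text{if }0<\abs{z-s}<1,\\
	f_G(z)&=\sum_{l=0}^V\sum_{m,\mm\leq\mu_\infty}c^\infty_{l,m,\mm}(\log\abs{z}^2)^lz^m\zz^\mm&&\text{if }\abs{z}>1,
\end{align*}
with absolutely convergent sums. If $a_z$, $a_z^>$ and $a_z^<$ denote the sums of all, of the positive and of the negative weights at the vertex $z$, then
\begin{align*}
	\mu_s&=-\max_SM_{G[S\cup\set{s,z}]}\geq\min\set{1-a_z^>,-a_{sz}},\\
	\mu_\infty&=-M_G+\max_SM_{G[S\cup\set{0,1}]}\leq\max\set{-1-a_z^<,-a_z}.
\end{align*}
\end{cor}
In odd dimensions with $2a_e\in\ZZ$ the exponents $M_S$ lie in $\frac12\ZZ$. The expansion at $s$ then consists of two such series, one of them multiplied by $\abs{z-s}$.

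The next two examples show that the domain and the degree in the logarithm are optimal.
\begin{ex}\label{ex:star}
The three-star with unit weights in four dimensions has the graphical function \cite[Example~1.2]{GPS}
\begin{equation*}
	2\,\frac{\Li_2(z)-\Li_2(\zz)}{z-\zz}+\log(z\zz)\,\frac{\log(1-z)-\log(1-\zz)}{z-\zz}.
\end{equation*}
The coefficient of $\log z\zz$ jumps when one variable crosses $(1,\infty)$ and the other is fixed in $\Omega$. So it extends to no larger open subset of $\CC^2$. It is even unbounded when $z$ and $\zz$ approach the same point of the cut from opposite sides.
\end{ex}
\begin{ex}
Keep the three weights $a_e=1$ and let $\delta=2-\varepsilon$. If $v$ is the internal vertex, then $M_\emptyset=0$ and $M_{\set{v}}=\varepsilon$. The one-vertex integrals in \eqref{leading} give the leading terms
\begin{equation*}
	\frac{\Gamma(1+\varepsilon)\Gamma(1-\varepsilon)^2}{\varepsilon\,\Gamma(1-2\varepsilon)}\Big(\frac{(z\zz)^{-\varepsilon}}{1-2\varepsilon}-1\Big)=2-\log z\zz+O(\varepsilon),
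\end{equation*}
in agreement with Example~\ref{ex:star}. A graph made of $V\geq1$ such stars gives the $V$th power. There the coefficient of $\varepsilon^k(\log z\zz)^{V+k}$ equals that of $t^{V+k}$ in $(\ee^{-t}-1)^V$, which is non-zero for every $k\geq0$.
\end{ex}

\begin{remark}
The domains at $0$ and $1$ together cover the domain of \cite{GPS}. If the real quadratic polynomial $t\mapsto\RE(t-z)(t-\zz)$ is positive at $0$ and $1$, then it is positive on $[1,\infty)$ or on $(-\infty,0]$. Hence $(z,\zz)$ or $(1-z,1-\zz)$ lies in $\Omega\times\Omega$.
\end{remark}

\subsection{Clusters of external vertices}
We return to an arbitrary number of external vertices and split them into disjoint sets $A$ and $B$ with $\abs{A}\geq2$ and $B\neq\emptyset$. We choose vectors in some space $\RR^{d_0}$, pairwise distinct within $A$ and within $B$, such that
\begin{equation}\label{sphere}
	\norm{x_i}\leq1\leq\norm{x_j}\qquad\text{for all }i\in A,\ j\in B.
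\end{equation}
Let $x(r)=(rx_A,x_B)$. As before we put $G_S=G[S\cup A]$ and $M_S=M_{G_S}$ for $S\subseteq\sV^\Int$. The contracted vertex of $G/G_S$ sits at the origin.

For $F\in\sF$ let $p_F$ be the parameter vector with $\delta=1$, with $a_e=1$ for $e\in F$ and with $a_e=0$ otherwise. We define the shift operator
\begin{equation*}
	(T_Fh)(p)=(\delta-M_G)^{V+1-\abs{F}}\Big(\prod_{e\in F}a_e\Big)h(p+p_F)
\end{equation*}
and the function
\begin{equation*}
	b_{S,F}(r)=r^{-2M_S(p_F)}c_F(x(r)),\qquad\text{where }M_S(p_F)=\abs{F\cap\sE[S\cup A]}-\abs{S}.
\end{equation*}
This is a polynomial in $r$. Indeed, $M_S(p_F)\leq1$, and equality requires that $F$ connects two vertices of $A$, in which case $c_F(x(r))$ is a multiple of $r^2$.

\begin{thm}\label{clusterthm}
There are unique functions $h_S(r)$, meromorphic in $p$ and holomorphic in the disc $\abs{r}<1$, such that
\begin{equation}\label{cluster}
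	f_G(x(r))=\sum_{S\subseteq\sV^\Int}r^{-2M_S}h_S(r)\qquad\text{for }0<r<1.
\end{equation}
Their Taylor series are determined by
\begin{equation}\label{recursion}
	h_S(0)=f_{G_S}(x_A)\,f_{G/G_S}(0,x_B),\qquad
	\partial_rh_S=-\sum_{F\in\sF}(\partial_rb_{S,F})\,T_Fh_S.
\end{equation}
\end{thm}
The radius $1$ cannot be improved, as a single edge between unit vectors $x_i$ and $x_j$ shows.

As an asymptotic series, \eqref{cluster} is the position space form of the expansion by subgraphs or regions, see \cite{Smirnov} and the recent derivation \cite{Poldaru}. The point here is convergence up to the separating sphere. The closest result of this type is the associativity of the operator product expansion in four-dimensional $\phi^4$ theory, due to Holland and Hollands \cite{HH}. The domain $\Omega\times\Omega$ and the coordinate $\rho$ which leads to it are known from unitary conformal field theories \cite{PRER,HR}. There convergence comes from reflection positivity, which is not available for a single graph.

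Our proof orders the vertices by their distance from the origin, as in the Gegenbauer method \cite{CKT,BS}. We do not prove the conjecture of \cite{BS} on the interchange of Gegenbauer sums and integrals. We avoid it by damping the sums and passing to the limit for complex $\log r$, where monodromy separates the different powers of $r$. Dimension shifts then carry the result from large dimensions to all $p$.

\section{Proof of Proposition~\ref{meromorphic}}
Let $\sL$ be the list that consists of the power counting forms, the weights $a_e$ and the form $\delta-M_G$. Let $\sC'\subseteq\sC$ be the set where all members of $\sL$ have positive real part. It is not empty:
\begin{ex}\label{ex:point}
Fix $\delta>0$ and a small $\eta>0$. Join each internal vertex to two different external vertices by edges of weight $(\frac12+\eta)\delta$, and give all other edges much smaller positive weights. A set $W$ with at most one external vertex contains at most $\abs{W}-1$ heavy edges, and a set $W\subseteq\sV^\Int$ meets $2\abs{W}$ of them. Moreover $M_G$ is close to $2\eta V\delta<\delta$. So $p\in\sC'$.
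\end{ex}
Note that $M_G$ is the sum of $\omega^\IR_{\sV^\Int}$ (absent if $V=0$) and the weights between external vertices. Hence $\delta$ is a sum of members of $\sL$.

Following Lee and Pomeransky \cite{LP} we use the single polynomial
\begin{equation*}
	U=\Psi+\Phi=\sum_{F\in\sF}c_F\alpha^F
\end{equation*}
and abbreviate $\prod_e\alpha_e^{a_e-1}\dd\alpha_e$ by $\alpha^a\,\dd\alpha/\alpha$. In this section the $s_{ij}$ may be any positive numbers. Here and below we use that an integral of holomorphic functions is holomorphic if the integral of the absolute value is locally bounded.

\begin{lem}\label{sectors}
The domain $\RR_+^E$ splits into finitely many sectors, each with coordinates $t\in(0,1]^E$ and an index set $K$, such that
\begin{equation*}
	U^{-\delta}\alpha^a\frac{\dd\alpha}{\alpha}=u(t)^{-\delta}\prod_{k=1}^Et_k^{\ell_k-1}\dd t_k
	\qquad\text{and}\qquad\frac{\Psi}{U}\leq C\prod_{k\in K}t_k.
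\end{equation*}
Here $u$ is a polynomial which is positive on $[0,1]^E$, and the following holds.
\begin{enumerate}
	\item Each $\ell_k$ is a non-empty sum of members of $\sL$. The member $\delta-M_G$ occurs if and only if $k\in K$.
	\item Assume that
	\begin{equation}\label{border}
		\RE a_e>0\text{ for all }e,\qquad\RE(\delta-M_G)>0,\qquad\RE\omega\geq0\text{ for all }\omega.
	\end{equation}
	Then $\RE\ell_k=0$ for at most $V$ indices $k$.
\end{enumerate}
\end{lem}
\begin{proof}
We regard $\gamma\subseteq\sE$ as a graph on all vertices of $G$. Let $\kappa(\gamma)$ be the number of its components without external vertex. Let $\chi(\gamma)=1$ if $\gamma$ connects two external vertices, and $\chi(\gamma)=0$ otherwise. Every $F\in\sF$ satisfies
\begin{equation}\label{forestbounds}
	\abs{F\setminus\gamma}\geq\kappa(\gamma),\qquad\abs{F\cap\gamma}\leq V-\kappa(\gamma)+\chi(\gamma).
\end{equation}
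The first inequality holds because $\kappa(\gamma\cup F)=0$ and an additional edge lowers $\kappa$ by at most one. It implies the second one if $\chi(\gamma)=1$. If $\chi(\gamma)=0$, then $\gamma$ has $\abs{\sV^\Ext}+\kappa(\gamma)$ components, so its maximal forests have $V-\kappa(\gamma)$ edges.

A sector is given by a numbering of the edges and an index $0\leq j\leq E$ with
$\alpha_1\geq\ldots\geq\alpha_j\geq1\geq\alpha_{j+1}\geq\ldots\geq\alpha_E$. We put $\gamma_k=\set{1,\ldots,k}$ and
\begin{equation*}
	\alpha_e=(t_e\cdots t_j)^{-1}\quad\text{for }e\leq j,\qquad\alpha_e=t_{j+1}\cdots t_e\quad\text{for }e>j.
\end{equation*}
The exponent of $t_k$ in $\alpha^F$ is $-\abs{F\cap\gamma_k}$ for $k\leq j$ and $\abs{F\setminus\gamma_{k-1}}$ for $k>j$.

Let $F_0=\set{k\colon\kappa(\gamma_k)<\kappa(\gamma_{k-1})}$. This is the greedy spanning tree of the graph in which all external vertices are identified. So $F_0\in\sF$ and $\abs{F_0\cap\gamma_k}=V-\kappa(\gamma_k)$ for all $k$. Let $K=\set{k\leq j\colon\chi(\gamma_k)=1}$. If $K$ is empty we put $F_1=F_0$. Otherwise let $e=\min K$ and $F_1=F_0\cup\set{e}$. Then $F_0\cap\gamma_{e-1}$ is a maximal forest of $\gamma_{e-1}$, so $e$ joins two different trees of $F_0$ and $F_1\in\sF$.

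By \eqref{forestbounds}, $\alpha^{F_1}$ has the smallest exponent of every $t_k$ among the monomials of $U$, and $\alpha^{F_0}$ has the same property in $\Psi$. This gives $U=\alpha^{F_1}u(t)$, the bound on $\Psi/U$, and
\begin{align*}
	\ell_k&=\ell^+(\gamma_k)\text{ for }k\leq j,&\ell^+(\gamma)&=\delta\big(V-\kappa(\gamma)+\chi(\gamma)\big)-a(\gamma),\\
	\ell_k&=\ell^-(\gamma_{k-1})\text{ for }k>j,&\ell^-(\gamma)&=a(\sE\setminus\gamma)-\delta\kappa(\gamma).
\end{align*}
Let $W_i$ be the vertex sets of the components of $\gamma$ without external vertex, and let $W$ be their union. If we omit $\omega^\IR_\emptyset$ and the ultraviolet forms of single vertices, then
\begin{equation*}
	\ell^-(\gamma)=\omega^\IR_W+\sum_i\omega^\UV_{W_i}+\text{a sum of weights},
\end{equation*}
and the right hand side is non-empty for $\gamma\neq\sE$. If $\chi(\gamma)=1$, then $\ell^+(\gamma)=(\delta-M_G)+\ell^-(\gamma)$. If $\chi(\gamma)=0$ and $\gamma\neq\emptyset$, then $\ell^+(\gamma)$ is the sum of the ultraviolet forms of all components of $\gamma$ and of some weights. This proves (1).

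Now assume \eqref{border} and consider the indices $k$ with $\RE\ell_k=0$. Those with $k\leq j$ are not in $K$, so $\RE a(\gamma_k)=(V-\kappa(\gamma_k))\RE\delta$. The left hand side is positive and strictly increasing in $k$. Hence these indices give distinct integers $V-\kappa(\gamma_k)$ between $1$ and $V-\kappa(\gamma_j)$. In the same way those with $k>j$ give distinct integers $\kappa(\gamma_{k-1})$ between $1$ and $\kappa(\gamma_j)$. This proves (2).
\end{proof}

For every $n$ we have $\abs{\Psi^{-\delta}\ee^{-\Phi/\Psi}}\leq C\,U^{-\RE\delta}(\Psi/U)^n$, locally uniformly in $\delta$. For large $n$, Lemma~\ref{sectors} shows that \eqref{param} converges and is holomorphic on $\sC$. On $\sC'$ we also have
\begin{equation}\label{LP}
	\Gamma(\delta-M_G)\prod_e\Gamma(a_e)\,f_G=\Gamma(\delta)\int_{\RR_+^E}U^{-\delta}\alpha^a\frac{\dd\alpha}{\alpha}.
\end{equation}
To see this, write $\Gamma(\delta)U^{-\delta}=\Psi^{-\delta}\int_0^\infty t^{\delta-1}\ee^{-t-t\Phi/\Psi}\dd t$ and replace $\alpha$ by $\alpha/t$.

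We continue $f_G$ by the method of \cite{NP,Panzer}, which here takes the form of dimension shifts \cite{Tarasov}. We write $\hat f_G=f_G/\prod_\omega\Gamma(\omega)$.

\begin{lem}\label{shifts}
On $\sC'$ we have, for every linear form $\ell$ in $p$,
\begin{equation}\label{ibp}
	\ell(p)f_G=\sum_{F\in\sF}\ell(p_F)\,c_F\,T_Ff_G,\qquad
	\frac{\partial f_G}{\partial s_{ij}}=-\sum_{F\in\sF}\frac{\partial c_F}{\partial s_{ij}}\,T_Ff_G.
\end{equation}
Moreover, for every $n$ there is an identity
\begin{equation}\label{reduction}
	\hat f_G(p)=\sum_qC_q(p,s)\,\hat f_G(p+q)
\end{equation}
with polynomials $C_q$ in $p$ and the $s_{ij}$. The sum is over finitely many integer vectors $q$ on which $\delta$ and all members of $\sL$ are at least $n$.
\end{lem}
\begin{proof}
For $\ell\in\sL$ the number $\ell(p_F)$ is a non-negative integer. For $a_e$ and $\delta-M_G$ this is clear, and for $\omega^\UV_W$ it holds because $F$ is a forest. For $\omega^\IR_W$ we root every tree of $F$ at an external vertex; then each vertex of $W$ has its own edge towards the root. In particular $\sC'+p_F\subseteq\sC'$.

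Let $J(p)$ be the right hand side of \eqref{LP}. The identity $U^{-\delta}=U\cdot U^{-\delta-1}$ gives $\delta J(p)=\sum_Fc_FJ(p+p_F)$. Replacing $\alpha_e$ by $t\alpha_e$ and differentiating at $t=1$ gives $a_eJ(p)=\sum_{F\ni e}c_FJ(p+p_F)$. Differentiation under the integral gives $\partial J/\partial c_F=-J(p+p_F)$. Now \eqref{ibp} follows by linearity in $\ell$, because
\begin{equation*}
	J(p+p_F)=\Gamma(\delta-M_G)\prod_e\Gamma(a_e)\,(T_Ff_G)(p).
\end{equation*}
With rising factorials $(y)_m=y(y+1)\cdots(y+m-1)$ the first identity in \eqref{ibp} reads
\begin{equation*}
	\ell(p)\hat f_G(p)=\sum_F\ell(p_F)\,c_F\prod_{\ell'\in\sL}\big(\ell'(p)\big)_{\ell'(p_F)}\;\hat f_G(p+p_F).
\end{equation*}
For $\ell\in\sL$ only forests with $\ell(p_F)\geq1$ contribute, and each of their terms is divisible by $\ell(p)$. We cancel this factor. The shifts in the resulting identity raise $\delta$ and $\ell$ by at least one and lower no member of $\sL$. Applying it $n$ times for each $\ell\in\sL$ gives \eqref{reduction}.
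\end{proof}

\begin{proof}[Proof of Proposition~\ref{meromorphic}]
For large $n$ the shifts in \eqref{reduction} move any given bounded set into $\sC'$. So $\hat f_G$ is entire, and \eqref{ibp} and \eqref{reduction} hold for all $p$.

It remains to bound the order of the pole at $p_0$. We first take a generic direction $p_1$. If $p_0$ satisfies \eqref{border}, then $\RE\delta>0$ and we use \eqref{LP}. In each sector we integrate by parts once in every $t_k$ with $\RE\ell_k(p_0)=0$. The result is holomorphic at $p_0$ up to at most $V$ factors $1/\ell_k$.

If $p_0$ violates \eqref{border} for some $\ell\in\sL$, we divide the first identity in \eqref{ibp} by $\ell(p)$. This creates no pole at $p_0$. Indeed, for $\ell=a_e$ or $\ell=\delta-M_G$ the factor cancels against the prefactor of $T_F$, and for $\ell=\omega$ we have $\RE\omega(p_0)<0$. The step raises $\ell$ by at least one and lowers no member of $\sL$. After finitely many steps all terms satisfy \eqref{border}.

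Finally, let $\sZ$ be the list of power counting forms with $\omega(p_0)\in\ZZ_{\leq0}$. Then $f_G\prod_{\omega\in\sZ}\omega(p-p_0)$ is holomorphic at $p_0$. So on all admissible lines through $p_0$
\begin{equation}\label{direction}
	f_{G,k}\prod_{\omega\in\sZ}\omega(p_1)\quad\text{is a homogeneous polynomial in $p_1$ of degree $k+\abs{\sZ}$.}
\end{equation}
For $k<-V$ this polynomial vanishes for generic $p_1$, hence identically.
\end{proof}

\section{Proof of Theorem~\ref{clusterthm}}
In large complex dimensions $f_G$ is again an honest integral over positions. The following lemma is a version of the Gram determinant representation \cite{Baikov}. Let $N=d_0+V$. We place the external vectors in the first factor of $\RR^N=\RR^{d_0}\times\RR^V$. The components of the internal vectors $x_v\in\RR^N$ in the second factor form a $V\times V$ matrix $x^\perp$. Let $\sC_N=\set{p\in\sC\colon2\RE\delta>N}$, which is open and non-empty by Example~\ref{ex:point}.

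\begin{lem}\label{gram}
For $p\in\sC_N$ we have the absolutely convergent integral
\begin{equation}\label{gramint}
	f_G(x)=\frac{1}{Z(\delta)}\int\abs{\det x^\perp}^{2\delta-N}\prod_eQ_e^{-a_e}\prod_{v\in\sV^\Int}\dd^Nx_v,
\end{equation}
where $Z(\delta)=\pi^{NV/2}\prod_{k=1}^V\Gamma(\delta+\frac{k-N}{2})/\Gamma(\frac k2)\neq0$.
\end{lem}
\begin{proof}
Gram--Schmidt orthogonalization shows that $Z(\delta)$ is the integral of $\abs{\det x^\perp}^{2\delta-N}$ against $\exp(-\sum_v\norm{x_v}^2)$. Now replace the exponential by $\exp(-\sum_e\alpha_eQ_e)$ and use \eqref{square}. The shift by $x_v^*$ does not change $x^\perp$. The linear substitution with the matrix $\mathsf L^{-1/2}$ gives the factors $\Psi^{-N/2}$ from the Jacobian and $\Psi^{N/2-\delta}$ from the determinant. So the integral equals $Z(\delta)\Psi^{-\delta}\ee^{-\Phi/\Psi}$. We insert this into \eqref{param} and integrate over the $\alpha_e$ first. This is allowed because the integral of the absolute value is a multiple of \eqref{param} at $\RE p\in\sC$.
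\end{proof}

The next lemma is the main step. We write $r=\ee^{-L}$.

\begin{lem}\label{approx}
The function $f_G(x(\ee^{-L}))$ extends holomorphically to $p\in\sC_N$ and $\RE L>0$. The extension is bounded when $p$, $L$ and the configuration $x$ range over compact sets. For fixed $p\in\sC_N$ with
\begin{equation}\label{nonres}
	2(M_S-M_{S'})\notin\ZZ\qquad\text{for all }S\neq S'
\end{equation}
it is, on $\RE L>0$, a locally uniform limit of finite linear combinations of the functions $\ee^{(2M_S-m)L}$ with $S\subseteq\sV^\Int$ and $m\in\ZZ_{\geq0}$.
\end{lem}
\begin{proof}
First let $L>0$. Up to a null set, the domain of \eqref{gramint} splits into finitely many cells. A cell is specified by the set $S_0$ of internal vertices with $\norm{x_v}<r$ and by the list $v_1,\ldots,v_n$ of internal vertices with $r<\norm{x_v}<1$, ordered by increasing norm. Put $S_k=S_0\cup\set{v_1,\ldots,v_k}$. We assign the level $0$ to the vertices in $S_0\cup A$, the level $k$ to $v_k$, and the level $n+1$ to all other vertices. With $R_0=r$, $R_k=\norm{x_{v_k}}$ and $R_{n+1}=1$ we write the position of every vertex as $R_{\lev v}\,y_v$, and we put
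\begin{equation*}
	R_k/R_{k+1}=\ee^{-L\tau_k}\qquad(0\leq k\leq n).
\end{equation*}
Then $\tau$ ranges over the simplex $\Delta=\set{\tau_k>0,\ \sum_k\tau_k=1}$, and $\prod_{k=1}^n\dd R_k/R_k=L^n\dd\tau$. By \eqref{sphere} we have $\norm{y_v}\leq1$ at level $0$, $\norm{y_v}=1$ at the levels $1,\ldots,n$, and $\norm{y_v}\geq1$ at level $n+1$. Neither the external $y_v$ nor the range of the internal $y_v$ depends on $L$ or $\tau$.

An edge $e=uv$ within one level has $Q_e=R_{\lev v}^2\norm{y_u-y_v}^2$. If $\lev u<\lev v$, then
\begin{equation*}
	Q_e=R_{\lev v}^2\norm{y_v}^2(1-\ee^{-L\sigma_e}\zeta_e)(1-\ee^{-L\sigma_e}\overline\zeta_e),\qquad
	\sigma_e=\sum_{\lev u\leq k<\lev v}\tau_k\in(0,1].
\end{equation*}
Here $\abs{\zeta_e}=\norm{y_u}/\norm{y_v}\leq1$, and $\arg\zeta_e$ is the angle between $y_u$ and $y_v$. The determinant is linear in each $x_v$, so an internal vertex contributes the factor $R_{\lev v}^{2\delta}$ to the measure. The ratio $R_k/R_{k+1}$ is a factor of $R_l$ precisely for $l\leq k$. Its total exponent is therefore $2\delta\abs{S_k}-2a(\sE[S_k\cup A])=-2M_{S_k}$. Hence the integral over the cell is the value at $\theta=1$ of
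\begin{multline}\label{cell}
	I(L,\theta)=L^n\int_\Delta\dd\tau\int\dd\mathfrak m(y)\,\exp\Big(2L\sum_{k=0}^n\tau_kM_{S_k}\Big)\\
	\times\sideset{}{'}\prod_e(1-\theta\ee^{-L\sigma_e}\zeta_e)^{-a_e}(1-\theta\ee^{-L\sigma_e}\overline\zeta_e)^{-a_e}.
\end{multline}
The product is over the edges between different levels. The measure $\mathfrak m$ collects all remaining factors and does not depend on $L$, $\tau$ or $\theta$. It has finite total variation, because \eqref{gramint} converges absolutely and the other factors of the integrand are bounded away from zero (recall $\RE a_e>0$).

Now let $\RE L>0$ and $0<\theta\leq1$. With principal branches, the integrand of \eqref{cell} is holomorphic in $p$ and $L$. For $0\leq\sigma\leq1$ the number $w=\theta\ee^{-L\sigma}$ satisfies
\begin{equation*}
	\abs{w-\ee^{-\sigma}}\leq(1-\theta)+\abs{L-1}\sigma,\qquad
	1-\abs{w}\geq\max\set{1-\theta,\ \sigma(1-\ee^{-\RE L})}.
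\end{equation*}
Put $C_L=1+\abs{L-1}/(1-\ee^{-\RE L})$. For $\abs{\zeta}\leq1$ we obtain $\abs{w-\ee^{-\sigma}}\leq C_L(1-\abs{w})\leq C_L\abs{1-w\zeta}$, and thus
\begin{equation}\label{keybound}
	\abs{1-\ee^{-\sigma}\zeta}\leq(1+C_L)\abs{1-w\zeta}.
\end{equation}
Moreover $\abs{\arg(1-w\zeta)}\leq\pi/2$. So for $p$ and $L$ in compact sets, and for all $\theta$ and $x$, the integrand of \eqref{cell} is bounded by a constant times the integrand at $\RE p$, $L=1$, $\theta=1$. The integral of the latter is at most $f_G(x(1/\ee))$ at $\RE p$. This is locally bounded, because \eqref{param} is continuous in $p$ and, for real $p$, decreasing in the $s_{ij}$. The first two claims follow. By dominated convergence and Vitali's theorem we also get $I(L,\theta)\to I(L,1)$ as $\theta\to1$, locally uniformly in $L$.

For $\theta<1$ the product in \eqref{cell} is a power series in the variables $\ee^{-L\tau_k}$ which converges uniformly in $L$, $\tau$ and $y$. Since $\mathfrak m$ is finite, we may integrate term by term. Each term gives a constant times
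\begin{equation*}
	L^n\int_\Delta\exp\Big(-L\sum_{k=0}^n\tau_k\beta_k\Big)\dd\tau=\sum_{k=0}^n\frac{\ee^{-L\beta_k}}{\prod_{l\neq k}(\beta_l-\beta_k)},\qquad\beta_k\in-2M_{S_k}+\ZZ_{\geq0},
\end{equation*}
where the $\beta_k$ are distinct by \eqref{nonres}. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clusterthm}]
\emph{Existence and uniqueness.} Because $G$ is complete, the linear forms $M_S$ are pairwise distinct. So \eqref{nonres} holds for generic $p$. The $s_{ij}$ of $x(r)$ are polynomials in $r$. By \eqref{reduction} and Lemma~\ref{approx}, $\hat f_G(x(\ee^{-L}))$ therefore extends holomorphically to all $p$ and $\RE L>0$, and it remains bounded on compact sets of $(p,L,x)$.

Let $\sM$ be the monodromy operator $(\sM h)(L)=h(L+2\pi\ii)$. It multiplies $\ee^{(2M_S-m)L}$ by $\xi_S=\ee^{4\pi\ii M_S}$. We define
\begin{equation}\label{projector}
	h_S=\ee^{-2M_SL}\,\Pi_Sf_G(x(\ee^{-L})),\qquad\Pi_S=\prod_{S'\neq S}\frac{\sM-\xi_{S'}}{\xi_S-\xi_{S'}}.
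\end{equation}
Lagrange interpolation gives $\sum_S\Pi_S=1$, and this is \eqref{cluster}.

Let $p\in\sC_N$ satisfy \eqref{nonres}. The operator $\ee^{-2M_SL}\Pi_S$ preserves locally uniform convergence, and it maps the approximations of Lemma~\ref{approx} to polynomials in $r=\ee^{-L}$. These polynomials converge uniformly on every circle $\abs{r}=R$ with $0<R<1$, hence also inside it. So $h_S$ is $2\pi\ii$-periodic in $L$, and its Laurent series in $r$ has no negative powers. Both statements are analytic identities in $p$, and thus they hold for all $p$. This proves existence. For later use we record what \eqref{projector} and the maximum principle give in addition:
\begin{itemize}
	\item[($*$)] The poles of $h_S$ lie on the hyperplanes $\omega\in\ZZ_{\leq0}$ and $2(M_S-M_{S'})\in\ZZ$, $S'\neq S$. After they are cleared, $h_S$ is bounded on compact sets of $(p,r,x)$.
\end{itemize}
For generic $p$ the operator $\Pi_S$ extracts the term $S$ from any sum $\sum_{S'}r^{-2M_{S'}}k_{S'}(r)$ in which the $k_{S'}$ are holomorphic on $0<\abs{r}<1$. This proves uniqueness.

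\emph{The differential equation.} From \eqref{ibp} with $\ell=2M_S$ we get
\begin{equation*}
	(r\partial_r+2M_S)f_G=-\sum_F\big(r\partial_rc_F-2M_S(p_F)c_F\big)T_Ff_G
	=-\sum_Fr^{2M_S(p_F)}(r\partial_rb_{S,F})\,T_Ff_G.
\end{equation*}
We apply $\Pi_S$. The left hand side becomes $r^{-2M_S}r\partial_rh_S$, and $T_Ff_G$ becomes $r^{-2M_S-2M_S(p_F)}T_Fh_S$. This is the second identity in \eqref{recursion}.

\emph{The initial value.} We choose $p$ as in Example~\ref{ex:point}. The heavy edges join every vertex in $S$ to two vertices of $A$, and every other internal vertex to one vertex of $A$ and one of $B$. Then $G$, $G_S$ and $G/G_S$ are all of the type described in that example. So on a non-empty open set of real $p$, the integrals \eqref{param} of all three graphs converge and $\delta>M_G$. It suffices to determine $h_S(0)$ for generic $p$ in this set.

In \eqref{param} we replace $\alpha_e$ by $\alpha_e/r^2$ for all edges of $G_S$. This gives
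\begin{equation}\label{rescaled}
	r^{2M_S}f_G(x(r))=\frac1{\prod_e\Gamma(a_e)}\int\Psi_r^{-\delta}\ee^{-\Phi_r/\Psi_r}\alpha^a\frac{\dd\alpha}{\alpha},
\end{equation}
where $\Psi_r$ and $\Phi_r$ are the parts of degree $V$ and $V+1$ of $U_r=\sum_Fb_{S,F}(r)\alpha^F$. By \eqref{square}, $\Psi_r$ and $\Phi_r/\Psi_r$ are the determinant and the minimum of the quadratic function that we obtain from $\sum_e\alpha_eQ_e$ if we also replace $x_v$ by $rx_v$ for $v\in S$. At $r=0$ this function is the sum of the quadratic functions of $G_S$ and $G/G_S$, which have no variables in common. So the right hand side of \eqref{rescaled} at $r=0$ equals $f_{G_S}(x_A)f_{G/G_S}(0,x_B)$. (Parallel edges of $G/G_S$ enter only through the sum of their $\alpha_e$, and the beta integral merges them.)

The computation that gave \eqref{LP} now shows that $U_0^{-\delta}$ is integrable against $\alpha^a\dd\alpha/\alpha$. For small $r>0$ we have $b_{S,F}(r)\geq b_{S,F}(0)/2$ and hence
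\begin{equation*}
	\Psi_r^{-\delta}\ee^{-\Phi_r/\Psi_r}\leq C\,U_r^{-\delta}\leq2^\delta C\,U_0^{-\delta}.
\end{equation*}
So we may let $r\to0$ under the integral in \eqref{rescaled}. On the other hand, by \eqref{cluster} and \eqref{nonres} the left hand side is a convergent series in distinct real powers of $r$ with constant term $h_S(0)$. Since it has a finite limit, no negative powers occur and the limit is $h_S(0)$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}
A direct application of Theorem~\ref{clusterthm} to $G$ only reaches $\abs{z}<1$. To cover the cut plane we apply it to the completion of $G$ \cite{gf}, in the symmetric configuration of \cite{PRER,HR}. The Koebe map
\begin{equation}\label{koebe}
	z=\frac{4\rho}{(1+\rho)^2}
\end{equation}
is biholomorphic from the unit disc onto $\Omega$, and it commutes with complex conjugation.

Let $a_v$ be the sum of the weights at a vertex $v$ of $G$. We obtain $\GG$ by adding an external vertex $\infty$, which is joined to every internal vertex $v$ with weight $2\delta-a_v$ and to the external vertices with weight $1$. The parameters of $\GG$ are affine-linear functions of $p$. We place its external vertices at
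\begin{equation}\label{rhoframe}
	x_0=-\rho,\qquad x_z=\rho,\qquad x_1=1,\qquad x_\infty=-1
\end{equation}
and write $f_\GG(\rho)$ for the Feynman integral.

\begin{lem}\label{completion}
There are affine-linear functions $l_1,l_2,l_3$ of $p$ such that, for $0<\abs{\rho}<1$,
\begin{equation*}
	f_G(z)=2^{l_1}\abs{1-\rho}^{2l_2}\abs{1+\rho}^{2l_3}f_\GG(\rho).
\end{equation*}
For generic $p$ the parameters of $\GG$ avoid the hyperplanes in $(*)$ for $A=\set{0,z}$.
\end{lem}
\begin{proof}
Let $\delta$ be large, give all edges of $G$ between an internal and an external vertex a weight close to $\delta/2$, and give the other edges small positive weights. Then $2\delta-a_v$ is close to $\delta/2$ as well. So Lemma~\ref{gram} (with $d_0=2$) applies to both $G$ and $\GG$ on an open set of $p$. The forms $M_S$ of $G$ and $\GG$ coincide. This proves the second claim, and it suffices to prove the first claim on this open set.

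The M\"obius transformation
\begin{equation*}
	\phi(w)=\frac{2}{1+\rho}\Big(1-\frac{1-\rho}{w+1}\Big)
\end{equation*}
maps the points \eqref{rhoframe} to $0$, $z$, $1$, $\infty$. It extends to $\RR^N=\CC\times\RR^V$ as the inversion in the unit sphere around $x_\infty$, followed by a similarity which multiplies $\RR^V$ by $2\abs{1-\rho}/\abs{1+\rho}$. Its conformal factor is
\begin{equation*}
	\Lambda(x)=\frac{2\abs{1-\rho}}{\abs{1+\rho}\,\norm{x-x_\infty}^2}.
\end{equation*}
That is, $\norm{\phi(x)-\phi(y)}^2=\Lambda(x)\Lambda(y)\norm{x-y}^2$, the Jacobian is $\Lambda^N$, and the component in $\RR^V$ is multiplied by $\Lambda$. We substitute $\phi(x_v)$ for the internal positions in \eqref{gramint}. The result is the integral of $G$ at the points \eqref{rhoframe} with the additional factor
\begin{equation*}
	\prod_{i\in\set{0,1,z}}\Lambda(x_i)^{-a_i}\prod_{v\in\sV^\Int}\Lambda(x_v)^{2\delta-a_v}.
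\end{equation*}
Up to powers of $2$, $\abs{1-\rho}$ and $\abs{1+\rho}$, this is the product of the propagators at the vertex $\infty$ of $\GG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Write $\rho=r\ee^{\ii\varphi}$. We apply Theorem~\ref{clusterthm} to $\GG$, with $A=\set{0,z}$ at $\mp\ee^{\ii\varphi}$ and $B=\set{1,\infty}$ at $\pm1$. For the moment we let all weights of $\GG$ vary independently. We obtain
\begin{equation*}
	f_\GG(\rho)=\sum_S(\rho\rr)^{-M_S}h_S(r,\varphi).
\end{equation*}
The squared distances in \eqref{rhoframe} are $4\rho\rr$, $4$ and $(1\pm\rho)(1\pm\rr)$. So every $b_{S,F}$ is a polynomial in $\rho$ and $\rr$. The initial value in \eqref{recursion} does not depend on $\varphi$. Since $r\partial_r=\rho\partial_\rho+\rr\partial_\rr$, induction with \eqref{recursion} shows that the term of order $r^n$ in $h_S$ has the form
\begin{equation*}
	\sum_{m+\mm=n}c_{S,m,\mm}\,\rho^m\rr^{\,\mm}\qquad(m,\mm\geq0).
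\end{equation*}
This holds for generic parameters, and by continuity everywhere off the hyperplanes in $(*)$.

Near any given parameter we clear the poles and fix $R<1$. By $(*)$ we have $\abs{h_S(r,\varphi)}\leq C_R$ for complex $\abs{r}=R$ and all real $\varphi$. Cauchy's formula in $r$, followed by a Fourier integral in $\varphi$, gives
\begin{equation*}
	\abs{c_{S,m,\mm}}\leq C_R\,R^{-m-\mm}.
\end{equation*}
Hence $H_S(\rho,\rr)=\sum c_{S,m,\mm}\,\rho^m\rr^{\,\mm}$ is meromorphic in the parameters and holomorphic for independent $\abs{\rho},\abs{\rr}<1$. By Lemma~\ref{completion} we may restrict it to the parameters of the completion. Then \eqref{main} holds with
\begin{equation*}
	g_S(z,\zz)=2^{l_1+4M_S}\big[(1-\rho)(1-\rr)\big]^{l_2}\big[(1+\rho)(1+\rr)\big]^{l_3-2M_S}H_S(\rho,\rr).
\end{equation*}
The right hand side is holomorphic on the unit bidisc. By \eqref{koebe}, $g_S$ is holomorphic on $\Omega\times\Omega$.

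Finally we apply Theorem~\ref{clusterthm} to $G$ itself, with $A=\set{0,z}$ at $0,\ee^{\ii\varphi}$ and $B=\set{1}$. By uniqueness, its functions $h_S(r)$ are $g_S(r\ee^{\ii\varphi},r\ee^{-\ii\varphi})$. These values determine the Taylor series of $g_S$. So the $g_S$ are unique, and they are symmetric because $f_G(z)=f_G(\zz)$. Equation \eqref{leading} and the statement on the higher coefficients follow from \eqref{recursion}, where now all $b_{S,F}$ are polynomials in $z$ and $\zz$.
\end{proof}

\section{Proof of Theorem~\ref{generalthm}}
Property (G1) and single-valuedness hold because $f_G$ is a function of the positive numbers $z\zz$ and $(1-z)(1-\zz)$.

For (G3) we first take a generic direction $p_1$. Then each $g_S$ has a Laurent expansion in $\varepsilon$ whose coefficients are holomorphic on $\Omega\times\Omega$. The graphs $G_S$ and $G/G_S$ have $\abs{S}$ and $V-\abs{S}$ internal vertices. By Theorem~\ref{mainthm} and Proposition~\ref{meromorphic}, every Taylor coefficient of $g_S$ at the origin therefore has a pole of order at most $V$. The same then holds for $g_S$. We insert
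\begin{equation*}
	(z\zz)^{-M_S(p)}=(z\zz)^{-M_S(p_0)}\sum_{l\geq0}\frac{(-\varepsilon M_S(p_1)\log z\zz)^l}{l!}
\end{equation*}
into \eqref{main}. Only the terms with $l\leq V+k$ contribute to the coefficient of $\varepsilon^k$, which gives \eqref{logs}.

For fixed $p_0$ and $k$, the functions of the form \eqref{logs} are a vector space. By \eqref{direction} and polynomial interpolation, the function $f_{G,k}$ of any admissible direction is a finite linear combination, with constant coefficients, of the functions $f_{G,k}$ of generic directions. This proves (G3).

For (G2), let $D$ be the open disc of radius $\min\set{\abs{z_0},\abs{z_0-1}}$ around $z_0$. Its intersection with $\RR$ is empty or an interval which contains neither $0$ nor $1$. So $D$ misses $[1,\infty)$ or $(-\infty,0]$, and by \eqref{relabel} we may assume the former. Then the product of $D$ with its complex conjugate lies in $\Omega\times\Omega$, and $\log z\zz$ continues holomorphically to it. By \eqref{logs} so does $f_{G,k}$.\qed

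\begin{proof}[Proof of Corollary~\ref{conjecture}]
All exponents $M_S$ are integers. We expand the functions $g_{S,0,l}$ of $G$, $G'$ and $G''$ on the unit bidisc and use \eqref{relabel}. This gives the three series with the stated values of $\mu_s$ and $\mu_\infty$. Since $f_G$ is real and satisfies (G1), we may replace all coefficients by their real parts.

All power counting forms are positive integers. For $S\neq\emptyset$ the number $M_{G[S\cup\set{s,z}]}$ is the sum of $-\omega^\UV_{S\cup\set{s}}$ and some weights at $z$, so it is at most $a_z^>-1$. For $S=\emptyset$ it equals $a_{sz}$. Similarly, for $S\neq\sV^\Int$ the number $M_G-M_{G[S\cup\set{0,1}]}$ is the sum of $\omega^\IR_{\sV^\Int\setminus S}$ and some weights at $z$, so it is at least $1+a_z^<$. For $S=\sV^\Int$ it equals $a_z$.
\end{proof}

\end{document}
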